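\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{The Full Cycle Spaces Associated to Orbits of Semi-simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\KC}{K^{\mathbb C}}
\newcommand{\tK}{\widetilde K}
\newcommand{\hC}{\widehat C}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\AG}{\widehat\Omega_{AG}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

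\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be an orbit of a real semi-simple group $G$ in a flag manifold of
$\GC$ and let $\kappa$ be the dual $\KC$-orbit. We determine the set of all
$x\in\GC$ for which $x\kappa\cap\gamma$ is non-empty and compact. Earlier work
describes its identity component. The whole set is open. Outside an explicit
list of Hermitian cases it gives no translates of $\kappa$ other than those
parametrized by the domain $\Omega_{AG}$, and we compute it in the listed
cases as well. It follows that the translates of the base cycle which lie in a
flag domain always form a connected family, and that the intersection of all
these sets is the one conjectured by Gindikin and Matsuki.
\end{abstract}

\section{Introduction}

Let $\GC$ be a simply connected complex semi-simple Lie group, $G$ a
non-compact real form and $K$ a maximal compact subgroup of $G$. In a flag
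manifold $Z=\GC/Q$ the groups $G$ and $\KC$ have finitely many orbits
(\cite{W1}, \cite{M1}). Matsuki's duality \cite{M2} pairs each $G$-orbit
$\gamma$ with the one $\KC$-orbit $\kappa$ such that $\kappa\cap\gamma$ is
non-empty and compact. Gindikin and Matsuki \cite{GM1} introduced the set
$$
\hC(\gamma):=\{x\in\GC: x\kappa\cap\gamma\text{ is non-empty and compact}\},
$$
which we call the \emph{full cycle space} of $\gamma$. It splits as a product
according to the simple factors of $G$, so we take $G$ to be simple. If
$\kappa=Z$, it is all of $\GC$.

The identity component of $\hC(\gamma)$ is known. For an open orbit it gives
the cycle space of Wells and Wolf \cite{WeW}, which was determined in
\cite{WZ}, \cite{HW} and \cite{FH} (see also \cite{FHW}). For the other
orbits, Huckleberry and Ntatin (\cite{HN}, \cite{N}) studied the identity
component of the interior of $\hC(\gamma)$. The strongest result is due to
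Matsuki (\cite{M3}, \cite{M4}, \cite{M5}). Write $\AG$ for the preimage in
$\GC$ of the Akhiezer--Gindikin domain $\Omega_{AG}\subset\GC/\KC$ \cite{AG}
and, if $G$ is Hermitian, $P_\pm$ for the two proper parabolic subgroups
containing $\KC$. Matsuki's theorem says that the identity component of
$\hC(\gamma)$ is $\AG$, unless $\kappa=Z$ or $\kappa$ is $P_+$- or
$P_-$-invariant. In \cite{N} the last exception is formulated for the closure
$\cl(\kappa)$. The example in \cite[Remark 1.6]{M3} shows that it has to be
formulated for $\kappa$ itself.

These theorems are proved at the boundary of $\AG$ and give no information on
the rest of $\GC$. Our aim is to determine $\hC(\gamma)$ itself, without
passing to the interior or to a component.

Let $\tK$ be the normalizer of $\KC$ in $\GC$, a finite extension of $\KC$,
and let $\tK_\kappa$ be the stabilizer of $\kappa$ in $\tK$. Clearly
$\hC(\gamma)$ is invariant under $G$ on the left and $\tK_\kappa$ on the
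right. In the Hermitian case $P_\pm=\KC\exp\fp_\pm$, and we put
$$
\mathcal E_\pm:=G\cdot\exp\{v\in\fp_\pm:\text{all singular values of $v$
are }>1\}\cdot\KC .
$$
These are connected open sets disjoint from $\AG\tK$ (see Section 2.2).

\begin{defn}\label{exc}
Let $G$ be Hermitian and $\varepsilon\in\{+,-\}$. The orbit $\kappa$ is
\emph{$\varepsilon$-exceptional} if $\cl(\kappa)$ is
$P_\varepsilon$-invariant, $\kappa$ is not, and the unique closed $\KC$-orbit
$\kappa_\varepsilon$ in $P_\varepsilon\kappa$ is of one of the following
kinds.
\begin{enumerate}
\item[(a)] $\kappa_\varepsilon$ is a point.
\item[(b)] $\g\cong\mathfrak{su}(p,q)$ with $p\le q$, and the factor $SL_q$ of
$\KC$ (either factor if $p=q$) acts trivially on $\kappa_\varepsilon$.
\item[(c)] $\g\cong\mathfrak{so}^*(4m)$ with $m\ge3$, and $\kappa_\varepsilon$
is the space of lines or of hyperplanes in $\C^{2m}$.
\item[(d)] $\g\cong\mathfrak{so}(2,2m)$ with $m\ge3$, and $\kappa_\varepsilon$
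is one of the two families of maximal isotropic subspaces of $\C^{2m}$.
\end{enumerate}
\end{defn}

We prove the following

\begin{thm}\label{main}
Let $(\gamma,\kappa)$ be a dual pair with $\kappa\ne Z$. If $G$ is Hermitian
and $\kappa$ is $P_\varepsilon$-invariant, then $\hC(\gamma)=GP_\varepsilon$.
In all other cases
$$
\hC(\gamma)=\Big(\AG\ \cup\bigcup_{\varepsilon:\ \kappa\text{ is
$\varepsilon$-exceptional}}\mathcal E_\varepsilon\Big)\,\tK_\kappa .
$$
In particular $\hC(\gamma)$ is open, and $\hC(\gamma)=\AG\tK_\kappa$ whenever
$G$ is not Hermitian. If $x\notin\hC(\gamma)$, then $x\kappa\cap\gamma$ has no
compact component.
\end{thm}

The exceptions do occur. Let $SU(p,q)$, $p\le q$, act on $\mathbb P(\C^{p+q})$
and let $\gamma$ be the set of null lines. Then $x\in\hC(\gamma)$ exactly when
$x\C^p$ and $x\C^q$ are both definite, and both of them may be negative.

The first consequence is that the choice of a component in the definition of
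the Wells--Wolf cycle space is unnecessary.

\begin{cor}\label{connected}
For every open $G$-orbit $D$ with base cycle $C_0$, the family of all
translates $xC_0$, $x\in\GC$, which are contained in $D$ is connected.
\end{cor}

The second is Conjecture 1.3 of \cite{GM1} (see \cite[\S1]{GM2}). It was
verified in \cite{GM1} for the classical groups, and its version for identity
components is contained in Matsuki's theorem. We know of no earlier proof of
the full statement for all groups.

\begin{cor}\label{GMconj}
The intersection of the sets $\hC(\gamma)$, over all $G$-orbits in all flag
manifolds of $\GC$, is the product of $\AG$ and the center of $\GC$.
\end{cor}

The proof has three steps. In Sections 3 and 4 we count intersection points
with the Schubert slices of \cite{HW} and \cite{N}, and find that every
$x\in\hC(\gamma)$ avoids all $G$-translates of a certain hypersurface. For
closed $\kappa$ this is in \cite{GM2}, and for $x\in\cl(\AG)$ it is the key
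point of \cite{M4}. Our count applies to all $\kappa$ and all $x$.

In Section 5 we study the whole complement of these translates. The equation
of the hypersurface gives a nowhere vanishing function on a real flag
manifold, and the Hessian at a minimum of its argument forces $x$ into
$\AG\tK$. The idea of taking an extremum of the argument comes from the
classical theorem that two real quadratic forms in at least three variables
without a common non-trivial zero have a definite linear combination (see
\cite{C} and Milnor's proof in \cite{Gr}).

This reasoning fails for two hypersurfaces in the Hermitian case. They are
responsible for the exceptional orbits, which are treated in Section 6. The
proof is completed in Section 7 for non-closed $G$-orbits and in Section 8 for
the closed one.

\section{Preliminaries and Notations}

\subsection{Notations}

Let $\g=\fk\oplus\fp$ be the Cartan decomposition. We write $\theta$ for the
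complex linear extension of the Cartan involution, $\sigma(W)=\bar W$ for the
conjugation over $\g$, and $\langle\ ,\ \rangle$ for the Killing form of
$\g^\C$. For $x\in\GC$ put $\theta_x=\Ad(x)\theta\Ad(x)^{-1}$. Then
$\theta_x=\theta_y$ if and only if $y^{-1}x\in\tK$.

Fix an Iwasawa decomposition $G=KAN$ and an Iwasawa-Borel subgroup, that is, a
Borel subgroup $B\supset AN$ of $\GC$. The set $\KC B$ is open and dense in
$\GC$. With $\omega_{AG}=\{Y\in\mathfrak a:|\alpha(Y)|<\pi/2\text{ for all
restricted roots }\alpha\}$ we have $\AG=G\exp(i\omega_{AG})\KC$.

We use the following results on dual pairs $(\gamma,\kappa)$. For the first
two see \cite{M1}, \cite{M2}, \cite{MUV} and \cite{BL}. The third combines
\cite{H} with \cite[Prop.~8.1, 8.3]{GM1}; see \cite[(1.2)]{M5}.
\begin{enumerate}
\item[(D1)] The intersection $\kappa\cap\gamma$ is transversal, is a single
$K$-orbit, and is a deformation retract of $\gamma$. The isotropy algebra at
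each of its points contains a $\theta$-stable Cartan subalgebra of $\g$.
\item[(D2)] If a $\KC$-orbit $\kappa'$ meets $\gamma$, then
$\kappa\subset\cl(\kappa')$.
\item[(D3)] $\AG\subset\hC(\gamma)$.
\end{enumerate}

\subsection{The Hermitian case}

Let $G$ be Hermitian of real rank $r$. We recall some standard facts
(\cite{W2}, \cite{L}, \cite{FK}). They are stated for $V:=\fp_+$ and hold
equally for $\fp_-$.

An element $e\in V$ is a \emph{tripotent} if $[[e,\bar e],e]=2e$, and
tripotents $e,e'$ are \emph{orthogonal} if $[e,\bar e']=0$. A sum of
orthogonal tripotents is a tripotent. A \emph{frame} is an $r$-tuple of
non-zero orthogonal tripotents, and $K$ is transitive on frames. Normalized
root vectors of $r$ strongly orthogonal long roots in $V$, one of which may be
prescribed, form a frame. Every $v\in V$ can be written as $\sum t_jc_j$ with
a frame $(c_j)$ and uniquely determined \emph{singular values}
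$t_1\ge\dots\ge t_r\ge0$. The rank of $v$ is the number of non-zero $t_j$, and
$t_1$ is a norm. The elements of rank $r$ form the open $\KC$-orbit $V^o$. The
tripotents of rank $r$ form a single $K$-orbit $\mathcal S$.

Let $X_\pm=\GC/P_\pm$, with base points $x_\pm$, and let
$\mathcal B_\pm=Gx_\pm$ be the bounded symmetric domains. Then
$\mathcal B_-=\exp\{t_1<1\}x_-$, and the closed $G$-orbit in $X_-$ is
$\exp(\mathcal S)x_-$. The space $\GC/\KC$ is open in $X_+\times X_-$, and
$\Omega_{AG}=\mathcal B_+\times\mathcal B_-$ (\cite{BHH},
\cite[Prop.~2.2]{GM1}). Thus
\begin{equation}\label{crown}
\AG=GP_+\cap GP_-=G\exp\{v\in V:t_1<1\}\KC .
\end{equation}

The groups $P_+$ and $P_-$ are conjugate exactly when $G$ is of tube type. If
it is not, then $\tK=\KC$. If it is, then $\tK=\KC\cup\nu\KC$, where $\nu$
interchanges $P_+$ and $P_-$. In that case $G\nu x_-$ is an open orbit,
different from $\mathcal B_-$, which contains $\exp(v)x_-$ whenever $t_r>1$.
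Since $\mathcal E_+\subset GP_+\setminus GP_-$ and $\AG\nu\subset G\nu P_+$,
the set $\mathcal E_+$ is disjoint from $\AG\tK$. It is open because $GP_+$ is
open.

The generic norm $\Delta(v,w)$ is a real polynomial map $V\times V\to\C$ which
is non-zero exactly when $\exp(-\bar w)\exp(v)\in P_+P_-$. On a frame
$\Delta(\sum\zeta_jc_j,\sum t_jc_j)=\prod(1-\zeta_jt_j)$. In the tube case and
for $e\in\mathcal S$, we have $\Delta(e,v)\ne0$ if and only if $e-v\in V^o$.

Finally, for $c\in\mathcal S$ let $V_2(c)$ be the $2$-eigenspace of
$\ad[c,\bar c]$ in $V$. It is of tube type and of rank $r$, being the
complexification of a simple Euclidean Jordan algebra with unit $c$. Its
elements with positive definite real part have rank $r$. The orthogonal
projection $V\to V_2(c)$ increases neither norm nor rank.

\begin{lem}\label{jordan}
Let $v\in V$ have singular values $t_1\ge\dots\ge t_r$.
\begin{enumerate}
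\item If $\Delta(e,v)\ne0$ for all $e\in\mathcal S$, then $t_1<1$, or $G$ is
of tube type and $t_r>1$.
\item If $e-v\in V^o$ for all $e\in\mathcal S$, then $t_1<1$ or $t_r>1$.
\item If $t_r>1$, then $y-v\in V^o$ for every tripotent $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=\sum t_jc_j$ and $c=\sum c_j$.

(1) No $t_j$ is $1$, because $\Delta(c,v)\ne0$. Along the loop
$\zeta\mapsto\zeta c_j+\sum_{k\ne j}c_k$, $|\zeta|=1$, the function
$\Delta(\cdot,v)$ has winding number $1$ if $t_j>1$ and $0$ if $t_j<1$. These
$r$ loops are freely homotopic in $\mathcal S$, since the connected group $K$
is transitive on frames. So all $t_j$ lie on the same side of $1$. If $G$ is
not of tube type, the non-zero tripotents orthogonal to all $c_k$, $k\ne j$,
form a sphere of dimension at least $3$. The loops are then contractible, and
all $t_j<1$.

(2) Apply (1) in $V_2(c)$.

(3) The projection of $y$ to $V_2(c)$ has norm at most $1$. Hence the
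projection of $v-y$ has positive definite real part, and so has rank $r$.
\end{proof}

\subsection{Invariant hypersurfaces}

By an \emph{invariant hypersurface} we mean an irreducible hypersurface
$H\subset\GC$ which is invariant under $\KC$ on the left and $B$ on the right.
We put
$$
\hO_H:=\{x\in\GC: x^{-1}G\cap H=\emptyset\}.
$$
This set is left $G$-invariant and right $\KC$-invariant. It is open, because
$G$ may be replaced by $K$ in its definition. The following is
\cite[Cor.~1.8]{M3}; see also \cite{FH}.
\begin{enumerate}
\item[(D4)] If $G$ is not Hermitian, then $\AG$ is a connected component of
$\hO_H$ for every invariant hypersurface $H$.
\end{enumerate}

If $G$ is Hermitian, then $H_\pm:=\GC\setminus P_\pm B$ is the only invariant
hypersurface which is left $P_\pm$-invariant. We call $H_+$ and $H_-$ the
\emph{lifts}. In the non-Hermitian case there are no lifts.

By the Cartan--Helgason theorem \cite[Ch.~V, \S4]{He}, the highest weights of
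the irreducible representations with a $\KC$-fixed vector form a free monoid.
Its generators $\mu_1,\dots,\mu_r\in\mathfrak a^*$ correspond to the simple
restricted roots, $\mu_j$ being orthogonal to all of these but the $j$-th. Let
$v_j$ be a highest weight vector of weight $\mu_j$, let $\ell_j\ne0$ be a
$\KC$-invariant functional on its representation, and put
$F_j(g)=\ell_j(gv_j)$. Up to scalars, the left $\KC$-invariant regular
functions on $\GC$ which are right $B$-eigenfunctions form the free monoid
$\mathcal M$ on $F_1,\dots,F_r$. The stabilizers $Q_j$ of the lines $\C v_j$
are the complexifications of the $r$ maximal real parabolic subgroups which
contain $AN$.

\begin{lem}\label{colors}
An invariant hypersurface $H$ which is not a lift is the zero set of some
$F_j$, and $H^1(G/(G\cap Q_j);\R)=0$ for this $j$.
\end{lem}

\begin{proof}
The coordinate ring of $\GC$ is factorial, and its units are constant. So $H$
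has an irreducible equation $F_H$, which transforms under $\KC$ by a character
$\chi_H$. If $\chi_H$ is trivial, then $F_H$ is indecomposable in $\mathcal M$
and hence is one of the $F_j$. If $G$ is not Hermitian, then $K$ is
semi-simple and $G/(G\cap Q_j)=K/(K\cap Q_j)$, so both assertions follow.

Let $G$ be Hermitian and identify the character group of $\KC$ with
$\mathbb Z$. The open set $\KC B$ is invariant under the complexified minimal
parabolic subgroup, and hence under $\sigma$. So $\sigma$ permutes the
invariant hypersurfaces, with $\chi_{\sigma H}=-\chi_H$ and $\sigma H_+=H_-$.
We have $\chi_{H_+}\ne0$, since otherwise $F_{H_+}$ would be a function on the
compact manifold $P_+\backslash\GC$.

Suppose $\chi_H\ne0$. Replacing $H$ by $\sigma H$ if necessary, we may assume
that $a=\chi_H$ and $b=\chi_{H_+}$ have the same sign. The products
$F_HF_{\sigma H}$ and $F_{H_+}F_{H_-}$ are indecomposable in $\mathcal M$, so
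they are generators. The element $F_H^{|b|}F_{H_-}^{|a|}$ divides a monomial
in these two generators within $\mathcal M$, but is not such a monomial. This
contradicts freeness. Therefore $F_H=F_j$ for some $j$, and
$F_{H_+}F_{H_-}=F_i$ for some $i\ne j$.

It remains to show that a non-trivial character of $\KC$ is non-trivial on
$\fk^\C\cap\fq_j$, for then $\fk=[\fk,\fk]+\fk\cap\fq_j$ and the cohomology
group vanishes. If this fails, some character $\chi\ne0$ is trivial on
$\KC\cap Q_j$. Then $kq\mapsto\chi(k)$ is a nowhere vanishing regular function
on the open set $\KC Q_j$. Its divisor consists of right $Q_j$-invariant
hypersurfaces, and contains a lift because $\chi\ne0$. Applying $\sigma$, we
see that both lifts are right $Q_j$-invariant. This gives $Q_j\subset Q_i$,
which is false.
\end{proof}

\section{Characterization of $\hC(\gamma)$ by Schubert slices}

Let $c$ be the codimension of $\kappa$. Since
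$\fk^\C+\mathfrak b=\g^\C$, every $B$-orbit in $Z$ is transversal to every
$\KC$-orbit. Since $G=ANK$, every $AN$-orbit in a $G$-orbit $\gamma'$ meets
$\kappa'\cap\gamma'$, where $\kappa'$ is dual to $\gamma'$. We use these two
remarks repeatedly.

Let $S$ be a Schubert variety of dimension $c$ which meets $\cl(\kappa)$. It
is the closure of a $B$-orbit $\mathcal O\cong\C^c$. Such $S$ exist, because
the Schubert varieties generate the homology of $Z$. The first lemma goes back
to \cite{HW} and \cite[Section 2]{N}. We include the proof.

\begin{lem}\label{slices}
The set $S\cap\cl(\kappa)$ consists of finitely many points $p_1,\dots,p_d$,
all in $\mathcal O\cap\kappa\cap\gamma$. The set $S\cap\gamma$ is the disjoint
union of the Schubert slices $\Sigma_i=ANp_i$. Each $\Sigma_i$ is open in
$\mathcal O$ and closed in $\gamma$.
\end{lem}

\begin{proof}
By transversality, $S\cap\cl(\kappa)=\mathcal O\cap\kappa$ and this set is
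finite. Let $p_i\in\gamma'$. Then $\mathcal O$ meets the dual orbit $\kappa'$,
so $\kappa'$ has codimension at most $c$. Also $\kappa'\subset\cl(\kappa)$ by
(D2). Thus $\kappa'=\kappa$ and $p_i\in\gamma$. Conversely, every $AN$-orbit
in $S\cap\gamma$ contains some $p_i$.

Put $p=p_i$. From $T_p\gamma=T_p(Kp)+T_p\Sigma_i$ and (D1) we obtain
$T_pZ=T_p\kappa+T_p\Sigma_i$. Hence $\Sigma_i$ is open in $\mathcal O$. The
inclusion $Kp\subset\gamma$ is a homotopy equivalence, so the quotient
$G_p/K_p$ of the isotropy groups is connected. The set
$\{s\in AN:sp\in Kp\}$ is the image of $G_p$ under the projection
$G=KAN\to AN$, which is constant on the cosets $K_pg$. So this set is
connected. It follows that the finite set $\Sigma_i\cap Kp$ is connected, and
equals $\{p\}$. Thus the slices are distinct, hence disjoint. Each is
therefore closed in $S\cap\gamma$, and so in $\gamma$.
\end{proof}

Consider the incidence variety and its projection
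$$
\Lambda:=\{(x,y)\in\GC\times S:y\in x\cl(\kappa)\},\qquad
\rho:\Lambda\to\GC .
$$
The map $(x,y)\mapsto x^{-1}y$ makes $\Lambda$ a bundle over $\cl(\kappa)$
whose fiber is the preimage of $S$ in $\GC$. So $\Lambda$ is irreducible and
has the same dimension as $\GC$. We note three consequences.
\begin{enumerate}
\item[(i)] Every fiber of $\rho$ over $B\KC$ has exactly $d$ points, and
$\rho^{-1}(B\KC)$ is dense in $\Lambda$.
\item[(ii)] The proper map $\rho$ is surjective.
\item[(iii)] The map $\rho$ is open at each point which is isolated in its
fiber.
\end{enumerate}

\begin{prop}\label{count}
Let $x\in\GC$ and let $M$ be a compact component of $x\kappa\cap\gamma$. Then
$$
x\cl(\kappa)\cap gS\subset M\cap g\mathcal O\qquad\text{for all }g\in G .
$$
In particular $M=x\kappa\cap\gamma$, and $x\in\hC(\gamma)$.
\end{prop}

\begin{proof}
The real analytic set $x\kappa\cap\gamma$ is locally connected, so $M$ is open
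in it. Hence $M\cap g\Sigma_i$ is open in the locally closed complex analytic
subset $x\kappa\cap g\Sigma_i$ of $g\mathcal O\cong\C^c$. It is compact,
because $\Sigma_i$ is closed in $\gamma$. It is therefore finite, and its
points are isolated in $x\cl(\kappa)\cap gS$.

Let $U_i=\{g\in G:M\cap g\Sigma_i\ne\emptyset\}$. This set is non-empty, since
$G\Sigma_i=\gamma$. It is closed, since $M$ is compact and $\Sigma_i$ is
closed in $\gamma$. It is also open. Indeed, if $y\in M\cap g\Sigma_i$ and
$g'\in G$ is close to $g$, then by (iii) the set $x\cl(\kappa)\cap g'S$ has a
point close to $y$. That point lies in
$x\kappa\cap g'\Sigma_i\subset x\kappa\cap\gamma$, and so in $M$. We conclude
that $U_i=G$ for each $i$.

Fix $g\in G$. We have found $d$ distinct isolated points $\lambda_1,\dots,
\lambda_d$ of the fiber $\rho^{-1}(g^{-1}x)$, coming from the sets
$M\cap g\Sigma_i$. Suppose that the fiber has another point $\lambda_0$.
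Choose disjoint neighborhoods $\Lambda_i$ of $\lambda_i$ for $0\le i\le d$. By
(iii), the sets $\rho(\Lambda_1),\dots,\rho(\Lambda_d)$ contain a common
neighborhood $U$ of $g^{-1}x$. By (i), the set $\Lambda_0$ has a point over
$U\cap B\KC$. The fiber through that point has at least $d+1$ elements,
contrary to (i). This proves the inclusion. The last assertion follows from
$\gamma\subset GS$.
\end{proof}

This proves the last sentence of Theorem \ref{main}. It also tells us which
translates of $\AG$ by $\tK$ meet $\hC(\gamma)$.

\begin{cor}\label{translates}
$\hC(\gamma)\cap\AG\tK=\AG\tK_\kappa$.
\end{cor}

\begin{proof}
The inclusion $\supset$ follows from (D3). Let $x=an\in\hC(\gamma)$ with
$a\in\AG$ and $n\in\tK$. Then $\kappa'=n\kappa$ is a $\KC$-orbit of
codimension $c$, and $S$ meets its closure by (ii). If $\gamma'$ is its dual,
then $a\in\hC(\gamma')$ by (D3). The set
$x\cl(\kappa)\cap S=a\cl(\kappa')\cap S$ is non-empty by (ii). By Proposition
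\ref{count} it lies in both $\gamma$ and $\gamma'$. Hence $\kappa'=\kappa$.
\end{proof}

\section{Hypersurfaces complementary to $\hC(\gamma)$}

For a simple root $\alpha$ of $B$ let $P_\alpha\supset B$ be the corresponding
minimal parabolic subgroup. In this section $W$ denotes a proper closed
irreducible subvariety of $\GC$ which is left $\KC$-invariant and right
$B$-invariant. The set $WP_\alpha$ is closed and irreducible. Either it equals
$W$, or it has dimension $\dim W+1$, and in the second case we say that
$\alpha$ \emph{raises} $W$. Some $\alpha$ raises $W$, because the $P_\alpha$
generate $\GC$.

Following \cite{GM2}, we say that an invariant hypersurface $H$ is
\emph{reached from} $W$ if $H=WP_{\alpha_1}\cdots P_{\alpha_{c-1}}$, where $c$
is the codimension of $W$. At least one $H$ is reached from each $W$. Let
$z_B$ be the $B$-fixed point of $Z$, and put
$W(\kappa)=\{g\in\GC:gz_B\in\cl(\kappa)\}$.

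\begin{prop}\label{hyper}
Let $\kappa\ne Z$. If $\kappa$ is not open, put $\kappa_1=\kappa$. If $\kappa$
is open, let $\kappa_1$ be a $\KC$-orbit of maximal dimension in
$Z\setminus\kappa$. Then $\hC(\gamma)\subset\hO_H$ for every $H$ reached from
$W(\kappa_1)$.
\end{prop}

\begin{proof}
Let $c$ be the codimension of $\kappa_1$ and
$H=W(\kappa_1)P_{\alpha_1}\cdots P_{\alpha_{c-1}}$. The Schubert variety
$Y=P_{\alpha_{c-1}}\cdots P_{\alpha_1}z_B$ has dimension less than $c$. If
$x^{-1}g\in H$, then $x\cl(\kappa_1)$ meets $gY$. So it suffices to show that
$x\cl(\kappa_1)\cap gY=\emptyset$ for $x\in\hC(\gamma)$ and $g\in G$.

Suppose first that $\kappa$ is not open. Choose $\alpha_c$ with
$HP_{\alpha_c}=\GC$, and put $S=P_{\alpha_c}Y$. Since the identity lies in
$HP_{\alpha_c}$, the variety $S$ meets $\cl(\kappa)$. Its dimension is at most
$c$, and so equals $c$ by transversality. Thus
$Y\subset S\setminus\mathcal O$, and Proposition \ref{count} applies.

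Now let $\kappa$ be open, so that $\gamma$ is compact and connected. For
$x\in\hC(\gamma)$ the set $x\kappa\cap\gamma$ is non-empty, open and closed in
$\gamma$. Hence $\gamma\subset x\kappa$. By transversality, $Y$ meets no
$\KC$-orbit other than $\kappa$. Since $Y$ is $AN$-invariant, it meets no
$G$-orbit other than $\gamma$. Therefore $gY\subset\gamma\subset x\kappa$, and
$x\kappa$ is disjoint from $x\cl(\kappa_1)$.
\end{proof}

In the Hermitian case we need to know which hypersurfaces are reached.
Invariance under $P_\pm$ refers to the left action.

\begin{lem}\label{reach}
Let $G$ be Hermitian.
\begin{enumerate}
\item If $W$ is $P_\varepsilon$-invariant, then $H_\varepsilon$ is reached
from $W$. If it is not, then a hypersurface other than $H_\varepsilon$ is
reached from $W$.
\item If $G$ is of tube type and $W$ is neither $P_+$- nor $P_-$-invariant,
then a hypersurface which is not a lift is reached from $W$.
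\end{enumerate}
\end{lem}

\begin{proof}
(1) Raising preserves $P_\varepsilon$-invariance, which gives the first
statement. The second follows by induction from this claim: if $W$ has
codimension at least $2$ and is not $P_\varepsilon$-invariant, then some
$\alpha$ raises $W$ to a variety which is not $P_\varepsilon$-invariant.

To prove the claim, let $W'$ be the closure of $P_\varepsilon W$, so that
$\dim W'>\dim W$. If $W'=\GC$, any $\alpha$ raising $W$ will do. Otherwise let
$\alpha$ raise $W'$. Then $\alpha$ raises $W$, and the closure of
$P_\varepsilon WP_\alpha$ is $W'P_\alpha$, which is larger than $WP_\alpha$.

(2) The right stabilizer of $H_+$ is the parabolic subgroup containing $B$
which is conjugate to $P_-$, and vice versa. So in the tube case $H_+$ and
$H_-$ are raised by one and the same simple root, and by no other.

We use induction on the codimension $c$ of $W$, the case $c=1$ being trivial.
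Let $c\ge2$. We may assume that every $WP_\alpha\ne W$ is invariant under
$P_+$ or $P_-$. By the claim there are then distinct roots $\alpha,\beta$
raising $W$ such that $WP_\alpha$ is $P_-$-invariant and $WP_\beta$ is
$P_+$-invariant. Let $P$ be generated by $P_\alpha$ and $P_\beta$. Then $WP$
is invariant under both $P_+$ and $P_-$, so $WP=\GC$.

In the sequence $WP_\alpha,\ WP_\alpha P_\beta,\ WP_\alpha P_\beta
P_\alpha,\dots$ the dimension therefore grows by one at each step until $\GC$
is reached. Its $(c-1)$-st term is $H_-$. Likewise the $(c-1)$-st term of
$WP_\beta,\ WP_\beta P_\alpha,\dots$ is $H_+$. At the $c$-th step one of the
sequences uses $\alpha$ and the other uses $\beta$. So $H_+$ and $H_-$ are
raised by different roots, a contradiction.
\end{proof}

\section{The sets $\hO_H$}

\subsection{Case I: $H$ is not a lift}

Our goal here is the following global form of (D4).

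\begin{thm}\label{global}
If $H$ is not a lift, then $\hO_H\subset\AG\tK$.
\end{thm}

We first give an algebraic criterion for membership in $\AG\tK$. For
$0\ne h\in\mathfrak a$ write $\g=\fu^-\oplus\mathfrak l\oplus\fu$ for the
decomposition according to the negative, zero and positive eigenvalues of
$\ad h$. The subspace $\fu^-+[\fu,\fu^-]+\fu$ is a non-zero ideal, so
$\mathfrak l=[\fu,\fu^-]\cap\mathfrak l$, and $\fu,\fu^-$ generate $\g$.

\begin{lem}\label{criterion}
Let $x\in\GC$ satisfy $\theta_xh=-h$. Suppose that the symmetric form
$b(W,W')=-\langle W,\theta_xW'\rangle$ has positive definite imaginary part on
$\fu$. Then $x\in\AG\tK$.
\end{lem}

\begin{proof}
Diagonalizing $\operatorname{Re}b$ with respect to $\operatorname{Im}b$, we
find a $b$-orthogonal basis $W_j$ of $\fu$. Put $b_j=b(W_j,W_j)\ne0$, and let
$W_j^*$ be the dual basis of $\fu^-$. Then $\theta_xW_j=-b_jW_j^*$ and
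$\theta_xW_j^*=-b_j^{-1}W_j$. So $W_j$ and $W_j^*$ are eigenvectors of the
automorphism $(\sigma\theta_x)^2$, with eigenvalues $(b_j/\bar b_j)^{\pm1}$ of
modulus one. These vectors and their brackets span $\g^\C$. Hence $\sigma$ and
$\theta_x$ generate a relatively compact group of real linear automorphisms of
$\g^\C$.

The conjugations of $\g^\C$ over its compact real forms make up a symmetric
space of non-compact type. Those which send $h$ to $-h$ form a closed convex
subset, which contains $\sigma\theta$ and is preserved by $\sigma$ and
$\theta_x$. By Cartan's fixed point theorem, one of them, $\tau$, commutes
with $\sigma$ and $\theta_x$. Then $\theta_1=\sigma\tau$ is the complex linear
extension of a Cartan involution of $\g$, and $\theta_1h=-h$.

The automorphism $a=\theta_x\theta_1$ fixes $h$ and commutes with $\tau$. So
it is diagonalizable with eigenvalues of modulus one. Moreover
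$\theta_1a\theta_1=\sigma a\sigma=a^{-1}$. Thus the eigenspaces of $a$ are
$\sigma$-stable, and $\theta_1$ inverts the eigenvalues. If $0\ne W\in\fu$ and
$aW=e^{-i\varphi}W$, then
$$
b(W,W)=-\langle a^{-1}W,\theta_1W\rangle
=e^{i\varphi}\big(-\langle W,\theta_1W\rangle\big),
$$
and the last factor is positive. By hypothesis we can therefore take
$\varphi\in(0,\pi)$ on $\fu$. It follows that we can take
$\varphi\in(-\pi,0)$ on $\fu^-$, and $\varphi\in(-\pi,\pi)$ on
$\mathfrak l\subset[\fu,\fu^-]$. So $a=\exp(-i\Phi)$, where $\Phi$ is a
diagonalizable endomorphism of $\g$ with eigenvalues in $(-\pi,\pi)$. It
commutes with $\ad h$ and anticommutes with $\theta_1$.

We claim that $\Phi$ is a derivation. Let $W\in\fu$ and $W'\in\g$ be common
eigenvectors of $\ad h$ and $\Phi$, with $\Phi$-eigenvalues $\varphi$ and
$\varphi'$. If $[W,W']\ne0$, it is an eigenvector of $\Phi$ with eigenvalue
$\varphi''\equiv\varphi+\varphi'$ modulo $2\pi$. If $W'\in\fu^-$, then both
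$\varphi+\varphi'$ and $\varphi''$ lie in $(-\pi,\pi)$. Otherwise
$\varphi+\varphi'\in(-\pi,2\pi)$ and $\varphi''\in(0,\pi)$. In either case
$\varphi''=\varphi+\varphi'$. So $[\Phi,\ad W]=\ad(\Phi W)$ for $W\in\fu$, and
in the same way for $W\in\fu^-$. The elements $W$ with this property form a
subalgebra, and the claim follows.

Write $\Phi=-2\ad Y$ with $Y\in\g$. Then $\theta_1Y=-Y$, the eigenvalues of
$\ad Y$ lie in $(-\pi/2,\pi/2)$, and
$\theta_x=e^{2i\ad Y}\theta_1=e^{i\ad Y}\theta_1e^{-i\ad Y}$. Choose $g\in G$
with $\theta_1=\theta_g$ and $Y_0:=\Ad(g)^{-1}Y\in\mathfrak a$. Then
$Y_0\in\omega_{AG}$ and $\theta_x=\theta_{g\exp(iY_0)}$.
\end{proof}

\begin{prop}\label{dense}
If $H$ is not a lift, then almost every point of $\hO_H$ lies in $\AG\tK$.
\end{prop}

\begin{proof}
Take $j$ as in Lemma \ref{colors}, and write $v=v_j$. Define
$h\in\mathfrak a$ by $\langle h,\cdot\rangle=\mu_j$. Then
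$\fq_j=(\mathfrak l+\fu)^\C$, and $Wv=\langle h,W\rangle v$ for $W\in\fq_j$.
In particular $G\cap Q_j$ acts on $v$ by real scalars.

For $x\in\hO_H$ the functional $\ell_x=\ell_j\circ x^{-1}$ does not vanish on
$Gv$. Hence
$$
\psi_x:G/(G\cap Q_j)\to\R/\pi\mathbb Z,\qquad g\mapsto\arg\ell_x(gv),
$$
is a smooth function. By Lemma \ref{colors} it lifts to a real function, which
has a minimum.

Define $h(x)\in\g^\C$ by
$$
\langle h(x),W\rangle=\ell_x(Wv)/\ell_x(v)\qquad(W\in\g^\C).
$$
Taking $W\in\fq_j$ gives $h(x)\in h+\fu^\C$. Since $\ell_x$ is invariant under
$x\KC x^{-1}$, we have $\theta_xh(x)=-h(x)$. Also $h(qx)=\Ad(q)h(x)$ for
$q\in Q_j$. The derivative of $\psi_x$ at $g$ along $g\exp(tW)$, $W\in\g$, is
$\langle\operatorname{Im}h(g^{-1}x),W\rangle$. Here
$\operatorname{Im}h(g^{-1}x)$ lies in $\fu$, which the Killing form identifies
with the cotangent space.

The group $\exp\fu^\C$ is transitive on $h+\fu^\C$. So for fixed $g$ the map
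$x\mapsto\operatorname{Im}h(g^{-1}x)$ is a submersion to $\fu$. By parametric
transversality, $\psi_x$ has only non-degenerate critical points for almost
all $x\in\hO_H$.

Take such an $x$. We are free to multiply it on the left by elements of $G$,
so we may assume that the minimum is at the base point. Then
$h(x)\in h+\fu=\Ad(\exp\fu)h$, and we may assume further that $h(x)=h$. Thus
$\theta_xh=-h$.

We compute the Hessian in the chart $W\mapsto\exp W$, $W\in\fu^-$. We have
$\ell_x(Wv)=0$, and $\theta_xW\in\fu^\C$ annihilates $v$. Since $W+\theta_xW$
annihilates $\ell_x$,
$$
\frac{\ell_x(W^2v)}{\ell_x(v)}
=-\frac{\ell_x([\theta_xW,W]v)}{\ell_x(v)}
=-\langle[h,\theta_xW],W\rangle .
$$
The Hessian of $\psi_x$ is the imaginary part of this expression. If
$[h,W]=-\lambda W$, the expression equals $\lambda\,b(W,W)$, with $b$ as in
Lemma \ref{criterion}. Different eigenspaces of $\ad h$ are $b$-orthogonal. So
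$\operatorname{Im}b$ is positive definite on $\fu^-$, and Lemma
\ref{criterion} applies with $-h$ in place of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Proposition \ref{dense}, the open set $\hO_H$ lies in $\cl(\AG)\tK$.

Suppose that $G$ is not Hermitian. Let $x=an\in\hO_H$ with $a\in\cl(\AG)$ and
$n\in\tK$. Then $nH$ is an invariant hypersurface and $a\in\hO_{nH}$. By (D4),
$a\in\AG$.

Now let $G$ be Hermitian. It suffices to show that each boundary point
$(z_+,z_-)$ of $\mathcal B_+\times\mathcal B_-$ is a limit of points outside
the closure of $\AG\tK/\KC$. Say $z_+\in\operatorname{bd}(\mathcal B_+)$.
Since $\mathcal B_+$ is a bounded convex domain in an affine chart,
$(z_+,z_-)$ is a limit of points of
$(X_+\setminus\cl(\mathcal B_+))\times\mathcal B_-$. This open set is disjoint
from $\mathcal B_+\times\mathcal B_-$. In the tube case it is also disjoint
from $\AG\nu/\KC\subset X_+\times G\nu x_-$.
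\end{proof}

\subsection{Case II: $H$ is a lift}

\begin{prop}\label{lift}
If $G$ is not of tube type, then $\hO_{H_\pm}\subset GP_\pm$. If it is of tube
type, then $\hO_{H_\pm}\subset GP_\pm\cup G\nu P_\pm$.
\end{prop}

\begin{proof}
We treat $H_+$. The set $\hO_{H_+}$ is right $P_+$-invariant. Every $G$-orbit
in $X_+$ is Zariski dense, and so meets $\exp(\fp_-)x_+$. It is therefore
enough to consider elements $x=\exp\bar w$ of $\hO_{H_+}$, with $w\in V$.

Let $y$ be the $B$-fixed point of $X_-$. The orbit $Gy=Ky$ is closed, so it is
$\exp(\mathcal S)x_-$. The orbit $P_+y=P_+By$ is open, so it is $P_+x_-$. From
$x^{-1}G\subset P_+B$ we now get $\exp(-\bar w)\exp(\mathcal S)\subset P_+P_-$.
That is, $\Delta(e,w)\ne0$ for all $e\in\mathcal S$. By Lemma \ref{jordan}(1),
either $\exp w\in GP_-$, or $G$ is of tube type and $\exp w\in G\nu P_-$. Now
apply $\sigma$.
\end{proof}

\section{Orbits with $P_+$-invariant closure}

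Here $G$ is Hermitian and $\cl(\kappa)$ is $P_+$-invariant. The orbit $\kappa$
may be open. Everything holds equally with the signs reversed.

\begin{prop}\label{plus}
The set $\hC(\gamma)\cap GP_+$ equals $GP_+$ if $\kappa$ is $P_+$-invariant,
$\AG\cup\mathcal E_+$ if $\kappa$ is $+$-exceptional, and $\AG$ otherwise.
\end{prop}

The first case is clear. Since $GP_+=G\exp(V)\KC$, in the other cases we have
to decide for which $v\in V$ the element $\exp v$ lies in $\hC(\gamma)$. We
begin by turning this into a linear problem.

Let $T\subset K$ be a compact Cartan subgroup. Up to conjugation by $K$, each
$\theta$-stable Cartan subalgebra of $\g$ arises from that of $T$ by a Cayley
transform $u=\prod\exp\frac\pi4(e_j-\bar e_j)$, where the tripotents
$e_j\in V$ are root vectors of strongly orthogonal roots. So by (D1) there is
$p\in\kappa\cap\gamma$ such that $u^{-1}p$ is $T$-fixed (compare
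\cite[\S2]{M5}). The $e_j,\bar e_j$ generate commuting copies of $SL_2$, and
the orbit of $u^{-1}p$ under their product is a product of projective lines
and points. Let $z$ be the $T$-fixed point of this orbit at which all
$\bar e_j$ lie in the isotropy algebra. The computation in $SL_2$ gives
$$
p=\exp(y)z,\qquad y=\sum\pm e_j .
$$

Let $\fq_z$ be the isotropy algebra at $z$, let $R$ be the isotropy group of
$z$ in $\KC$, and put $E=V/(V\cap\fq_z)$. The group $R$ is parabolic in $\KC$.
Since $\exp V$ is abelian, the map $[k,v]\mapsto k\exp(v)z$ identifies the
vector bundle $\KC\times_RE$ with $P_+z=P_+\kappa$. The center of $\KC$
contracts this bundle to its zero section $\kappa_+=\KC/R$, which is thus its
only closed $\KC$-orbit. The orbit $\kappa$ is open in $P_+\kappa$, so
$\kappa=\KC\times_RE^o$ for the open $R$-orbit $E^o\subset E$. From now on
$\kappa$ is not $P_+$-invariant, so that $E\ne0$.

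By (D1) and (D2) we have $\cl(\kappa)\cap\gamma=Kp$. Hence
$\exp(v)\kappa\cap\gamma$ is an open subset of the connected compact set $Kp$.
So $\exp v\in\hC(\gamma)$ if and only if $\exp(-v)Kp\subset\kappa$, that is,
if and only if
\begin{equation}\label{linear}
\text{the class of $y-v'$ lies in $E^o$ for all }v'\in\Ad(K)v .
\end{equation}

Choose simple roots of $\KC$ for which $R$ is standard, with Levi factor $L$.
Together with the lowest weight $\alpha_0$ of $V$ they form a system of simple
roots of $\g^\C$. In the diagram consisting of $\alpha_0$ and the simple roots
of $L$, let $J$ be the component of $\alpha_0$. Write $V=V_1\oplus V'$, where
$V_1$ is the sum of the root spaces with support in $J$ and $V'$ is the sum of
the others. Let $\pi:V\to V_1$ be the projection.

The space $V_1$ is the $\fp_+$ of the simple Hermitian subalgebra with diagram
$J$, and $L$ acts on it with the same orbits as the group $\KC$ of that
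subalgebra. So Section 2.2 applies to $V_1$, and we write $V_1^o$ for its set
of elements of maximal rank. The subspace $V'$ is the largest proper
$R$-submodule of $V$. Hence $\pi$ factors through $E$ and maps $E^o$ onto
$V_1^o$.

\begin{lem}\label{list}
The following are equivalent:
\begin{enumerate}
\item $\pi(V^o)\subset V_1^o$;
\item $\KC/R$ is one of the spaces in Definition \ref{exc};
\item $R$ is transitive on $V^o$.
\end{enumerate}
\end{lem}

\begin{proof}
(3)$\Rightarrow$(1). The set $\pi(V^o)$ is an open $R$-orbit.

(2)$\Rightarrow$(3). Case (a) is trivial. In case (b), the factor $SL_q$
together with the center is transitive on the $p\times q$ matrices of rank
$p$. In cases (c) and (d), the isotropy group of a point of $V^o$ contains
$Sp_{2m}$, respectively $Spin_{2m-1}$, which is transitive on $\KC/R$.

(1)$\Rightarrow$(2). We assume $R\ne\KC$ and go through the classification.

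\emph{Matrices of size $p\times q$, $p\le q$.} Here $\pi$ takes the upper left
$a\times b$ corner. We have $b=q$ if and only if $R\supset SL_q$, and $a=p$ if
and only if $R\supset SL_p$. If $a\le b<q$, there is a matrix of rank $p$
whose corner has zero first row. If $b<a$, there is one whose corner has zero
first column, unless $a=p=q$. So (1) forces $b=q$ or $a=p=q$, which is (b).

\emph{Symmetric forms on $\C^n$, $n\ge2$.} Here $\pi$ is the restriction to a
proper non-zero subspace. A non-degenerate form can have a degenerate
restriction, so (1) fails.

\emph{Skew forms on $\C^n$, $n\ge5$.} Let $R$ be the stabilizer of the flag
$0\ne U_1\subsetneq U_2\subsetneq\dots\subset\C^n$. If $\dim U_1\ge2$, then
$\pi$ is the restriction to $U_1$. Unless $n$ is even and $\dim U_1=n-1$,
there is a form of maximal rank whose restriction has a radical of dimension
at least $2$. If $\dim U_1=1$, then $\pi$ is the restriction to
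$U_1\times U_2$. Unless $n$ is even and $U_2=\C^n$, there is a form of maximal
rank which vanishes there. So (1) forces (c).

\emph{The quadratic space $\C^n$, $n\ge5$.} Here $V^o$ is the set of
non-isotropic vectors, and $V'=U^\perp$, where $U$ is the smallest non-zero
isotropic subspace stabilized by $R$. Condition (1) forces $U^\perp$ to be
isotropic, which is (d).

\emph{The exceptional spaces}, with $(\dim V,r)=(16,2)$ or $(27,3)$. The
diagram $J$ is of type $A_k$, with $k\le5$, respectively $k\le6$, or of type
$D_5$, respectively $D_6$. In type $A_k$ we have $\dim V_1=k$. The Weyl group
of $\KC$ is transitive on the roots in $V$. So each root belongs to the
fraction $r/\dim V$ of all sets of $r$ orthogonal roots in $V$. Since
$kr<\dim V$, some frame lies in $V'$, and (1) fails. In type $D$ the space
$V_1$ is a quadratic space, so $\pi^{-1}(V_1\setminus V_1^o)$ is a quadric
hypersurface. It cannot lie in $V\setminus V^o$, which has codimension $5$,
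respectively is an irreducible cubic. So (1) fails again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plus}]
Let $v$ have singular values $t_1\ge\dots\ge t_r$. If $t_1<1$, then
$\exp v\in\hC(\gamma)$ by (\ref{crown}) and (D3). Suppose that $\kappa$ is
$+$-exceptional and $t_r>1$. By Lemma \ref{list}, the set $V^o$ is an open
$R$-orbit, so it maps onto $E^o$. Then (\ref{linear}) holds by Lemma
\ref{jordan}(3).

Conversely, assume (\ref{linear}). The element $\pi(y)$ is a sum of some of
the $\pm e_j$, and it lies in $V_1^o$. So it is a tripotent of maximal rank in
$V_1$. The group $K\cap L$ is transitive on such tripotents and commutes with
$\pi$. Hence $e-\pi(v')\in V_1^o$ for every such tripotent $e$ and every
$v'\in\Ad(K)v$. By Lemma \ref{jordan}(2), the singular values of $\pi(v')$ in
$V_1$ are all less than $1$ or all greater than $1$. Since $K$ is connected,
the same alternative holds for all $v'$.

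Take a frame of long root vectors containing one for $\alpha_0$. For each $j$
we can choose $v'$ in the real span of this frame with coefficient $t_j$ at
$\alpha_0$. Then $t_j$ is a singular value of $\pi(v')$. So the first
alternative gives $t_1<1$.

The second alternative gives $t_r>1$ and $\pi(\Ad(K)v)\subset V_1^o$. From
$\KC=RK$ we obtain $V^o=\Ad(R)\Ad(K)v$, and hence $\pi(V^o)\subset V_1^o$. By
Lemma \ref{list}, $\kappa$ is $+$-exceptional.
\end{proof}

\section{Cycle spaces of nonclosed orbits}

Let $\gamma$ be non-closed, so that $\kappa$ is not open. In the Hermitian
case $\cl(\kappa)$ is then invariant under at most one of $P_+$ and $P_-$.

\begin{thm}\label{caseI}
If $G$ is not Hermitian, or if $\cl(\kappa)$ is neither $P_+$- nor
$P_-$-invariant, then $\hC(\gamma)=\AG\tK_\kappa$.
\end{thm}

\begin{proof}
By Corollary \ref{translates} it is enough to show that
$\hC(\gamma)\subset\AG\tK$. If a hypersurface which is not a lift is reached
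from $W(\kappa)$, this follows from Proposition \ref{hyper} and Theorem
\ref{global}. Otherwise $G$ is Hermitian and, by Lemma \ref{reach}, it is not
of tube type and both lifts are reached. Propositions \ref{hyper} and
\ref{lift} then give $\hC(\gamma)\subset GP_+\cap GP_-=\AG$.
\end{proof}

\begin{thm}\label{caseII}
If $\cl(\kappa)$ is $P_+$-invariant, then $\tK_\kappa=\KC$ and
$\hC(\gamma)\subset GP_+$. Thus $\hC(\gamma)$ is the set described in
Proposition \ref{plus}.
\end{thm}

\begin{proof}
By Lemma \ref{reach} and Proposition \ref{hyper} we have
$\hC(\gamma)\subset\hO_{H_+}$. In view of Proposition \ref{lift}, only the
tube case needs attention. There $\nu\cl(\kappa)$ is $P_-$-invariant, so it
differs from $\cl(\kappa)$, and $\tK_\kappa=\KC$. Suppose that
$x\in\hC(\gamma)\cap G\nu P_+$. Then $\nu\cl(\kappa)$ meets $\gamma$. By (D2)
it contains $\kappa$, and so equals $\cl(\kappa)$ by dimension. This is a
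contradiction.
\end{proof}

These two theorems prove Theorem \ref{main} for non-closed $\gamma$.

\begin{proof}[Proof of Corollary \ref{connected}]
We may assume $C_0\ne Z$. Since $C_0$ is compact and connected, $xC_0\subset D$
holds exactly when $x\in\hC(D)$. A closed $\KC$-orbit is never exceptional. So
the family consists of the cycles $xC_0$ with $x$ in one of the connected sets
$\AG$, $GP_+$ or $GP_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GMconj}]
Let $\mathcal Z$ be the center of $\GC$. It acts trivially on flag manifolds,
so the intersection contains $\AG\mathcal Z$ by (D3). In the Hermitian case
the orbits $\{x_\pm\}\subset X_\pm$ and (\ref{crown}) give the reverse
inclusion.

In the non-Hermitian case let $\kappa$ be a closed $\KC$-orbit in the full
flag manifold. By Theorem \ref{caseI} it suffices to show that
$\tK_\kappa\subset\KC\mathcal Z$. A point of $\kappa$ is a $\theta$-stable
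Borel subgroup $B_1$, and $B_1\cap\KC$ is a Borel subgroup of $\KC$. Let $T_0$
be a maximal torus of $B_1\cap\KC$. Its centralizer $T_1$ is a
$\theta$-stable maximal torus of $B_1$.

Let $n\in\tK_\kappa$. After multiplication by an element of $\KC$, it
normalizes $B_1$ and $T_0$, and so lies in $T_1$. Its image in
$T_1/\mathcal Z$ is fixed by $\theta$. Now $\theta$ permutes the simple roots,
which are a basis of the character group of $T_1/\mathcal Z$. So the fixed
group of $\theta$ in $T_1/\mathcal Z$ is connected, and is the image of $T_0$.
Hence $n\in T_0\mathcal Z$.
\end{proof}

\section{Cycle spaces of closed orbits}

Finally let $\gamma$ be the closed $G$-orbit, and suppose that the open orbit
$\kappa$ is not all of $Z$. Then $\tK_\kappa=\tK$. In the Hermitian case
$\cl(\kappa)=Z$ is invariant under both $P_+$ and $P_-$. The orbit $\kappa$ is
invariant under neither, since by Section 6 a $P_\pm$-invariant $\KC$-orbit is
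closed.

\begin{thm}
The set $\hC(\gamma)$ is the union of $\AG\tK$ and the sets
$\mathcal E_\varepsilon\tK$ for which $\kappa$ is $\varepsilon$-exceptional.
\end{thm}

\begin{proof}
The union is contained in $\hC(\gamma)$ by (D3) and Proposition \ref{plus}.
Conversely, $\hC(\gamma)\subset\hO_H$ for some $H$, by Proposition
\ref{hyper}. If $G$ is not Hermitian, Theorem \ref{global} finishes the proof.

Let $G$ be Hermitian. In the tube case we have $G\nu P_\pm=GP_\mp\nu$. So
Theorem \ref{global} and Proposition \ref{lift} give
$\hC(\gamma)\subset(GP_+\cup GP_-)\tK$, whether or not $H$ is a lift. Since
$\hC(\gamma)$ is right $\tK$-invariant,
$$
\hC(\gamma)=\big((\hC(\gamma)\cap GP_+)\cup(\hC(\gamma)\cap GP_-)\big)\tK ,
$$
and Proposition \ref{plus} determines both terms.
\end{proof}

With this, Theorem \ref{main} is proved in all cases.

\end{document}
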